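\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Set}{\mathcal{S}et}
\newcommand{\Ptl}{\mathsf{Ptl}_{\M}(\B)}
\newcommand{\Alg}{T\text{-}\mathcal{A}lg}
\newcommand{\id}{\mathit{id}}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}

\title{Saturated Partial Algebras: Necessary and Sufficient\\ Conditions for the Envelope Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The envelope theorem of Hermida and Mateus states that, for a monad preserving all coequalisers, a partial algebra is recovered from its enveloping algebra iff it is saturated. We prove this for any monad preserving \emph{reflexive} coequalisers, on any category where these are \emph{hereditary}, that is, remain coequalisers among partial maps. We then give converses for both hypotheses. The second, which is missing from the original statement, is necessary in every regular extensive category, already for the actions of one finite monoid. For a cartesian (or just taut) monad on sets, the envelope theorem holds iff the first is satisfied. Finally, we show that a different envelope does not rescue the theorem for polynomial monads; in particular, Freyd's theorem fails for transfinite composition.
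\end{abstract}

\tableofcontents

\section{Introduction}

This paper starts from two earlier works. The first is Freyd's theory of \emph{paracategories} \cite{Fr}, which describes what remains of the composition in a category once some arrows are discarded. Its basic result is that every paracategory can be recovered from an enveloping category. The second is the abstract form given to this result by Hermida and Mateus \cite{HM}. They consider \emph{partial algebras} $TX\pto X$ for a cartesian monad $T$ on a category $\B$, with domains in a class of monos $\M$, and isolate a condition called \emph{saturation}. Their main result \cite[\S5.3]{HM}, which we call the \emph{envelope theorem}, assumes that $\B$ has coequalisers and $\M$-images and that $T$ preserves coequalisers. It asserts that a certain coequaliser in $\B$ is the universal algebra on a partial one, and that it returns the partial algebra exactly when the latter is saturated.

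The hypothesis on $T$ excludes even the free-monoid monad on $\Set$: the two maps $1\rightrightarrows\{0,1\}$ have a singleton as coequaliser, but the induced maps on words only identify $0^n$ with $1^n$. On $\Set$ this is easily repaired, as the relevant pair is reflexive. It is less clear what must be asked of a general $\B$, and whether the resulting hypotheses are necessary.

Later work treats particular monads. Freyd's theorem was extended to symmetric monoidal paracategories in \cite{MSS}. For monoid actions, saturated partial algebras are known as strong partial actions; on sets they always come from total ones \cite{MS,Ho}. Saracco and Vercruysse prove such results for suitable topological actions \cite{SV2} and, dually, for comodules over flat coalgebras in abelian categories \cite{SV3}. In a general category, the criteria of \cite{SV1,KK} test one partial action at a time, by asking whether a square involving its envelope is a pullback. The same goes for the complete regularity of relational algebras, reviewed in \cite{NT}. Topology also shows that some hypothesis on $T$ is needed: for the ultrafilter monad, which is not cartesian, the saturated partial algebras are the regular Hausdorff spaces, and only the Tychonoff ones embed in total algebras, cf.\ \cite{HST,NT}.

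Our first step is to read saturation as an \emph{equation between partial maps}. This leads to our main result (Theorem~\ref{thm:main}): the envelope theorem holds as soon as reflexive coequalisers are preserved by $T$ and are \emph{hereditary}, i.e.\ preserved by the inclusion of $\B$ in its category of partial maps. The monad need not be cartesian or preserve $\M$, and $\B$ need not be regular. The greater part of the paper is devoted to converses.
\begin{itemize}
\item In a regular extensive category, hereditariness is \emph{equivalent} to the representation of saturated partial actions of one six-element monoid and, given free monoids, to the internal version of Freyd's theorem (Theorem~\ref{thm:base}). It does not follow from the hypotheses of \cite{HM}, and without it the statement given there is false (Examples~\ref{ex:false}).
\item An arbitrary monad on $\Set$ preserves reflexive coequalisers \emph{iff} the representation holds after adjoining four unary operations, on three new sorts (Theorem~\ref{thm:stable}).
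\item For a taut monad on $\Set$, and hence for any cartesian one, nothing need be adjoined: the envelope theorem holds \emph{iff} $T$ preserves reflexive coequalisers (Theorem~\ref{thm:taut}).
\item One may also form the coequaliser among algebras instead of in $\B$. For polynomial monads on $\Set$ this gains nothing: all saturated partial algebras are represented \emph{iff} the original construction works for all of them (Theorem~\ref{thm:poly}).
\end{itemize}
The facts (P1)--(P4) on partial maps and (T1)--(T3) on taut monads are collected in the appendix. We assume the axiom of choice.

\section{Saturation as an equation}

Fix a category $\B$, a dominion $\M$ in it (\S\ref{app:ptl}) and an arbitrary monad $\langle T,\eta,\mu\rangle$ on $\B$. We write $m^\circ$ for the partial inverse of $m\in\M$. A partial map $x\colon TX\pto X$ thus has the form $x=ad^\circ$, with $d\colon D\hookrightarrow TX$ in $\M$ and $a\colon D\to X$. It determines two morphisms of free algebras
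\[ \lambda=\mu_X\circ Td,\qquad \rho=Ta\ \colon\ TD\longrightarrow TX. \]
We keep this notation throughout.

\begin{definition}
The partial map $x$ is a \textbf{partial $T$-algebra} if $x\eta_X=\id$ and $x\rho\le x\lambda$. It is \textbf{saturated} if moreover
\[ x\rho=x\lambda. \]
A \textbf{morphism} $f\colon x\to x'$ is a morphism $f\colon X\to X'$ of $\B$ with $fx\le x'\circ Tf$.
\end{definition}

When $T(\M)\subseteq\M$ these are the notions of \cite[\S\S5.1--5.2]{HM}. Indeed $Tx=\rho(Td)^\circ$ in that case, so our inequality is equivalent to $x\circ Tx\le x\mu$, and the pullback which defines saturation there says that $x\rho$ and $x\lambda$ have the same domain.

The unit law gives $\eta'\colon X\to D$ with $d\eta'=\eta_X$ and $a\eta'=\id$. So, as noted in \cite{HM}, $T\eta'$ is a common section of $\lambda$ and $\rho$.

\begin{lemma}\label{lem:eq}
Let $(A,b)$ be a $T$-algebra, $g\colon X\to A$ a morphism and $\hat g=b\circ Tg$. Then $\hat g\lambda=\hat g\rho$ iff $\hat gd=ga$.
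\end{lemma}
\begin{proof}
Both $\hat g\lambda$ and $\hat g\rho$ are homomorphisms out of the free algebra $TD$. Their composites with $\eta_D$ are $\hat gd$ and $ga$.
\end{proof}

Let $\Alg_P$ be the category of triples $(A,b,m)$, with $(A,b)$ an algebra and $m\colon P\hookrightarrow A$ in $\M$, and of homomorphisms which restrict to the subobjects. Set
\[ U(A,b,m)=m^\circ\circ b\circ Tm\colon TP\pto P. \]

\begin{corollary}\label{cor:U}
$U(A,b,m)$ is a saturated partial algebra. A morphism $f\colon X\to P$ is a morphism of partial algebras $x\to U(A,b,m)$ iff $g=mf$ satisfies $\hat gd=ga$.
\end{corollary}
\begin{proof}
The unit law is $m^\circ m=\id$. Writing $m^\circ\hat m=ad^\circ$, we have $\hat md=ma$ by (P1). Hence $\hat m\lambda=\hat m\rho$, and saturation follows. For a general $x=ad^\circ$, the inequality $fx\le m^\circ\hat g$ means $m^\circ\hat gd=fa$, that is $\hat gd=ga$, again by (P1).
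\end{proof}

In particular $U$ is a functor from $\Alg_P$ to partial algebras.

\begin{definition}
A partial algebra is \textbf{embeddable} if it has the form $U(A,b,m)$. The monad $T$ has the \textbf{representation property} if every saturated partial $T$-algebra is embeddable.
\end{definition}

\section{The enveloping algebra revisited}

\begin{definition}
An \textbf{envelope} of a partial algebra $x$ is a coequaliser $q\colon (TX,\mu)\to(E,e)$ of $\lambda,\rho$ in $\Alg$. It is \textbf{standard} if $q$ is also their coequaliser in $\B$.
\end{definition}

The envelopes constructed in \cite{HM} are the standard ones.

\begin{definition}
A coequaliser in $\B$ is \textbf{hereditary} if it is preserved by the inclusion $\B\to\Ptl$.
\end{definition}

We borrow the word from the corresponding notion for pushouts \cite{He}. Preservation of general colimits by this inclusion is studied in \cite{GL}.

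\begin{theorem}\label{thm:main}
Let $x$ be a partial algebra with an envelope $q\colon TX\to E$, and let $i=q\eta_X$.
\begin{enumerate}
\item If $i$ has an $\M$-image $n$, say $i=nj$, then $j\colon x\to U(E,e,n)$ is a universal arrow from $x$ to $U$.
\item If the envelope is standard and the coequaliser $q$ is hereditary, the following are equivalent:
\begin{enumerate}
\item $x$ is saturated;
\item $x$ is embeddable;
\item $i\in\M$ and $x=U(E,e,i)$.
\end{enumerate}
\end{enumerate}
Consequently, if $\B$ has hereditary reflexive coequalisers and $T$ preserves them, then all partial algebras have standard envelopes and $T$ has the representation property. If in addition $\M$-images exist, the envelope is left adjoint to $U$, and the unit is invertible exactly at the saturated partial algebras.
\end{theorem}
\begin{proof}
Since $q$ is a homomorphism, $q=e\circ Ti$. Hence $qd=ia$ by Lemma~\ref{lem:eq}.

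\underline{1.} By the same lemma, $h\mapsto hi$ is a bijection from the homomorphisms $E\to A$ to the morphisms $g\colon X\to A$ with $\hat gd=ga$. By Corollary~\ref{cor:U}, the morphisms $x\to U(A,b,m)$ correspond to those $g$ which factor through $m$. Now $hi$ factors through $m$ iff $i$ factors through $h^*m$, iff $n$ does. This says that $h$ is a morphism $(E,e,n)\to(A,b,m)$.

\underline{2.} Clearly (c) implies (b), which implies (a) by Corollary~\ref{cor:U}. Assume $x\lambda=x\rho$. As $q$ is a coequaliser in $\Ptl$, we have $x=rq$ for a partial map $r\colon E\pto X$. Write $r=cm^\circ$. From $ri=x\eta_X=\id$ we get a morphism $k$ with
\[ i=mk,\qquad ck=\id. \]
The domain $d$ of $x=cm^\circ q$ is $q^*m$, so by (P2)
\[ irq=iad^\circ=qdd^\circ=mm^\circ q. \]
Since $q$ is epi in $\Ptl$, it follows that $ir=mm^\circ$. Composing with $m$ gives $mkc=m$, whence $kc=\id$. Thus $k$ is invertible, $i\in\M$ and $r=i^\circ$. Therefore $x=i^\circ q=U(E,e,i)$.

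Finally, if $\B$ has and $T$ preserves reflexive coequalisers, then $\Alg\to\B$ creates them \cite{Li}. So every $x$ has a standard envelope, and the remaining assertions follow from 1 and 2.
\end{proof}

\begin{examples}\label{ex:her}
Reflexive coequalisers are hereditary in the following cases.
\begin{enumerate}
\item \emph{Categories with partial map classifiers}, since $\B\to\Ptl$ then has a right adjoint. These include elementary toposes with all monos, quasitoposes with strong monos, and topological spaces with either open or closed embeddings.
\item \emph{Finitary varieties}, with all monos. A reflexive coequaliser $q$ is computed in $\Set$. So a partial homomorphism which coequalises the pair, with domain $P$, has $P=q^{-1}(qP)$ and descends to a function on the subalgebra $qP$. This function is a homomorphism because $P\to qP$ is onto.
\item \emph{Exact Mal'cev categories}, such as abelian ones, with all monos. The image of a reflexive pair is an equivalence relation, hence the kernel pair of its coequaliser $q$. By (P3), a partial map which coequalises the pair also coequalises this kernel pair. By regularity its domain is the pullback of its image under $q$, and its total part descends to that image. Uniqueness is (P3).
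\end{enumerate}
\end{examples}

Thus the theorem covers every finitary monad on $\Set$, since finitary functors on $\Set$ preserve reflexive coequalisers. It also covers internal paracategories in any Grothendieck topos or cocomplete quasitopos: composition of spans is then cocontinuous in each variable, so the free-category monad on $\B/(C_0\times C_0)$ preserves reflexive coequalisers.

\section{Hereditary coequalisers and paramonoids}

Let $N=\{1,s,t,u,z,0\}$ be the monoid in which
\[ us=ut=z \]
and every other product of two non-identity elements is $0$. It is associative, since any product of three non-identity elements is $0$ under both bracketings. Its actions are the algebras of the copower monad $N\cdot(-)$.

We say that $(\B,\M)$ \textbf{has free monoids} if it is countably extensive (\S\ref{app:ptl}), $\B$ has finite products, and each $X\times(-)$ preserves reflexive coequalisers. Then $\coprod_nX^n$ is the free monoid on $X$, and this monad preserves reflexive coequalisers. Following \cite[\S5]{HM}, an \textbf{internal paramonoid} is a saturated partial algebra for it whose nullary operation is total.

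\begin{theorem}\label{thm:base}
Let $\B$ be regular with coequalisers, and let $(\B,\M)$ be extensive. The following are equivalent:
\begin{enumerate}
\item all coequalisers are hereditary;
\item reflexive coequalisers are hereditary;
\item every monad on $\B$ which preserves reflexive coequalisers has the representation property;
\item the monad $N\cdot(-)$ has the representation property.
\end{enumerate}
If $(\B,\M)$ has free monoids, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{4}
\item every internal paramonoid is embeddable.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, $(1)\Rightarrow(2)\Rightarrow(3)$. Both (4) and (5) are instances of (3).

\underline{$(4)\Rightarrow(1)$.} By (P4), a partial map $x\colon N\cdot X\pto X$ is a family of partial maps $\alpha_n\colon X\pto X$, with domains $d_n\colon D_n\hookrightarrow X$. On the summand $(n',D_n)$ of $N\cdot D$, the maps $x\rho$ and $x\lambda$ are $\alpha_{n'}\alpha_nd_n$ and $\alpha_{n'n}d_n$. So any monoid homomorphism $\alpha\colon N\to\Ptl(X,X)$ is a saturated partial algebra.

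Let $q\colon V\to Q$ be the coequaliser of $f,g\colon K\to V$, and let $p\colon V\pto Y$ satisfy $pf=pg$. Put $X=K+V+Y$, with injections $\kappa_K,\kappa_V,\kappa_Y$, and define $\alpha_1=\id$, $\alpha_0=0$,
\[ \alpha_s=\kappa_Vf\kappa_K^\circ,\qquad \alpha_t=\kappa_Vg\kappa_K^\circ,\qquad
\alpha_u=\kappa_Yp\,\kappa_V^\circ,\qquad \alpha_z=\kappa_Ypf\kappa_K^\circ. \]
Then $\alpha_u\alpha_s=\alpha_z=\alpha_u\alpha_t$, and all other composites of two of these four maps vanish, the summands being disjoint. So $\alpha$ is a homomorphism. By (4) there are $m\colon X\hookrightarrow A$ in $\M$ and total maps $\beta_s,\beta_t,\beta_u\colon A\to A$ with
\begin{equation}\label{eq:beta}
\beta_u\beta_s=\beta_u\beta_t,\qquad \alpha_n=m^\circ\beta_nm\quad(n=s,t,u).
\end{equation}
Since $\alpha_s\kappa_K=\kappa_Vf$ is total, (P1) gives $\beta_sm\kappa_K=m\kappa_Vf$. Likewise $\beta_tm\kappa_K=m\kappa_Vg$. Hence the \emph{total} map $\beta_um\kappa_V$ coequalises $f$ and $g$, and so it equals $hq$ for some $h\colon Q\to A$. Therefore
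\[ p=\kappa_Y^\circ\alpha_u\kappa_V=\kappa_Y^\circ m^\circ h\,q. \]
This factorisation through $q$ is unique by (P3).

\underline{$(5)\Rightarrow(1)$.} Keep $X$ and $\alpha$, and let $L=(N\setminus\{0\})\cdot\mathbf 1+X$. Define a partial multiplication $L\times L\pto L$ summand by summand. The element $1$ is a two-sided unit; $n\cdot n'=nn'$ whenever $nn'\neq0$; an element $n$ multiplies $X$ on the left by $\alpha_n$; and nothing else is defined.

This is associative in $\Ptl$. On a summand of $L^3$ with a factor $1$ this is trivial. Among the other summands, both bracketings vanish when the first or second factor is $X$. In the remaining cases they agree because $N$ is associative and $\alpha$ is a homomorphism with $\alpha_0=0$. Hence the iterated products satisfy
\[ \otimes_k(\otimes_{n_1}\times\dots\times\otimes_{n_k})=\otimes_{n_1+\dots+n_k}, \]
and $L$ is a paramonoid.

Embed $L$ in a monoid $A$. Let $m$ be the restriction of the embedding to $X$, and let $\beta_n$ be left multiplication by the image of $n$. Then \eqref{eq:beta} holds, and we conclude as before.
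\end{proof}

\begin{examples}\label{ex:false}
\begin{enumerate}
\item Let $\B$ be the category of sets with a subset of \emph{marked} points and mark-preserving functions, and let $\M$ consist of all monos, i.e.\ the injective maps. This category is cocomplete, locally cartesian closed and extensive. In particular it is regular, with pullback-stable coequalisers. Let $T=\{1,u\}\cdot(-)$ with $u^2=u$. This monad is cartesian and preserves all colimits.

Let $X$ be one marked point, and let $\alpha_u\colon X\pto X$ have as its domain the same point, unmarked. As $\alpha_u\alpha_u=\alpha_u$, this is a saturated partial algebra. If $\alpha_u=m^\circ\beta m$, then $\beta m$ and $m$ agree on the point. So $\beta m=m$ and $\alpha_u=\id$, which is false. Thus \emph{the envelope theorem fails under the hypotheses stated in} \cite{HM}.\footnote{In \cite[\S4]{HM}, $\M$ is also asked to be closed under coequalisers of natural transformations. Read literally this fails in $\Set$: include two vertices in the edge joining them. For cartesian transformations it holds in our example, as it does in $\Set$.} The step of the original proof which breaks down is that $D$ is the pullback of its image along $q$. This example adapts to a regular category a topological one from \cite[\S3]{SV2}. By Theorem~\ref{thm:base}, there are also non-embeddable paramonoids in $\B$.

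\item Exactness of $\B$ does not suffice either. In compact Hausdorff spaces, the identity and the successor map of $\N\cup\{\infty\}$ have a point as coequaliser. The partial map to $\mathbf 1$ with domain $\{\infty\}$ coequalises them but does not descend. So some saturated partial $N$-action with closed domains is not embeddable in this category.
\end{enumerate}
\end{examples}

\section{Preservation of reflexive coequalisers}

We now keep the ambient category well behaved and vary the monad.

\subsection{Adjoining unary operations}

Let $\B$ have finite coproducts. Consider the diagrams
\[ K\overset{s}{\underset{t}{\rightrightarrows}}V\xrightarrow{\ u\ }A\xrightarrow{\ c\ }Y,\qquad us=ut, \]
in $\B$ in which $A$ is equipped with a $T$-algebra structure. The free such diagram on $(K,V,A,Y)\in\B^4$ has carrier
\[ T^\sharp(K,V,A,Y)=\bigl(K,\ \ V+K+K,\ \ T(A+V+K),\ \ Y+T(A+V+K)\bigr). \]
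Here $s,t$ are the two injections of $K$, $u=\eta[\kappa_V,\kappa_K,\kappa_K]$, and $c$ is the second injection. The forgetful functor to $\B^4$ creates split coequalisers, so these diagrams are the algebras of a monad $T^\sharp$. We give $\B^4$ the componentwise dominion.

\begin{theorem}\label{thm:stable}
Let $(\B,\M)$ be extensive, with hereditary reflexive coequalisers. Let $T$ preserve regular epimorphisms, as every monad on $\Set$ does. Then $T^\sharp$ has the representation property iff $T$ preserves reflexive coequalisers.
\end{theorem}
\begin{proof}
If $T$ preserves reflexive coequalisers so does $T^\sharp$, and Theorem~\ref{thm:main} applies.

Conversely, let $f,g\colon K\to V$ have a common section $r$ and coequaliser $q$. Let $p\colon TV\to Y$ satisfy $p\circ Tf=p\circ Tg$. On $X=(K,V,0,Y)$ define
\[ x=\bigl(\id,\ \ [\id,f,g],\ \ 0,\ \ [\id,\,p\circ T[\id,f]]\bigr). \]
Its third component is nowhere defined and the others are total. The unit law is clear.

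The equation $x\lambda=x\rho$ is immediate in the first three components, and on the first summand of the fourth. The remaining summand is $T\bigl((V+K+K)+K\bigr)$, which $\lambda$ and $\rho$ send to $T(V+K)$ by
\[ T[\kappa_V,\kappa_K,\kappa_K,\kappa_K]\qquad\text{and}\qquad T[\kappa_V,\kappa_Vf,\kappa_Vg,\kappa_K]. \]
Put $w=[r,rf,\id,rf]\colon V+K+K+K\to K$. On this summand,
\[ x\lambda=p\circ T[\id,f,f,f]=p\circ T(fw)=p\circ T(gw)=p\circ T[\id,f,g,f]=x\rho. \]
So $x$ is saturated.

Let $(m_1,\dots,m_4)$ embed $x$ in a diagram $(s,t,u,c)$ with algebra structure $b$. The second component gives $sm_1=m_2f$ and $tm_1=m_2g$. Hence $um_2$ coequalises $f$ and $g$, say $um_2=hq$. The fourth component, restricted to $TV$, gives
\[ m_4\,p=c\circ b\circ T(um_2)=c\circ b\circ Th\circ Tq. \]
As $Tq$ is a regular epi and $m_4$ is mono, $p$ factors uniquely through $Tq$.
\end{proof}

\subsection{Taut monads}

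From now on $\B=\Set$ and $\M$ consists of all injections. Given a partial algebra $x$, let
\[ R=\{(\lambda w,\rho w)\mid w\in TD\}, \]
a reflexive subalgebra of $TX\times TX$, and let $\sim$ be the equivalence relation it generates. Envelopes always exist, and \emph{the envelope of $x$ is standard iff $\sim$ is a congruence}. This is so, for instance, if there is a common bound on the length of the $R$-zigzags needed to join equivalent elements, since $\sim$ is then a finite composite of subalgebra relations.

The envelope theorem of \cite{HM} requires $TX/{\sim}$ to be a quotient algebra of $TX$ for every partial algebra $x$. Conversely, when this is so, both its assertions follow from Theorem~\ref{thm:main}. Hence condition (1) below says exactly that the envelope theorem holds for $T$.

\begin{theorem}\label{thm:taut}
For a taut monad $T$ on $\Set$, in particular for a cartesian one, the following are equivalent:
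\begin{enumerate}
\item every partial $T$-algebra has a standard envelope;
\item $T$ preserves reflexive coequalisers;
\item every element of $T\N$ has a finite support.
\end{enumerate}
If $T$ is polynomial, or if there are no measurable cardinals, they hold iff $T$ is finitary.
\end{theorem}
\begin{proof}
\underline{$(2)\Rightarrow(1)$} is part of Theorem~\ref{thm:main}.

\underline{$(3)\Rightarrow(2)$.} Let $K\rightrightarrows V$ be a reflexive graph with coequaliser $q$, and choose a section $\sigma$ of $q$. Let $\delta(v)\in\N$ be the distance from $v$ to $\sigma qv$. Given $w\in TV$, the element $T\delta(w)$ has a finite support. So $w\in TV_n$ for some $n$ by (T1), where $V_n=\delta^{-1}\{0,\dots,n\}$.

Padding with identity edges, we join each $v\in V_n$ to $\sigma qv$ by exactly $2n$ edges of alternating directions, the first pointing forwards. This yields $2n$ maps $V_n\to K$. Applying $T$ to them, we obtain a zigzag from $w$ to $T(\sigma q)(w)$ in the graph $TK\rightrightarrows TV$. Thus the fibres of the surjection $Tq$ are connected, as required.

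\underline{$(1)\Rightarrow(3)$.} Suppose that $h\in T\N$ has no finite support. We build a partial algebra for which $\sim$ is not a congruence.

\emph{The carrier.} Let $X$ consist of distinct variables
\[ u^\eps_{nij}\ \ (\text{rank }0),\qquad v_{ni}\ \ (\text{rank }1),\qquad z_n\ \ (\text{rank }2), \]
for $n,i,j\in\N$ and $\eps\in\{0,1\}$. We call the index $n$ the \emph{level} of the variable. Attach to each $y\in X$ a set $S_y\subseteq X$ by taking $S_y=\{y\}$ in rank $0$, and
\[ S_{v_{ni}}=\{v_{ni}\}\cup\{u^\eps_{nij}\mid \eps\in\{0,1\},\ j\in\N\},\qquad
S_{z_n}=\{z_n\}\cup\{u^\eps_{kij}\mid k+\eps=n,\ i,j\in\N\}. \]
Distinct variables of equal rank have disjoint sets. Call $A\subseteq X$ \emph{small for $y$} if $A=\emptyset$ or $A=S_{y'}$ with $y'$ of lower rank than $y$. Define
\[ D_y=\{\tau\in TS_y\mid \tau\notin TA\text{ for every }A\text{ small for }y\}. \]
These sets are pairwise disjoint. For different ranks this holds by definition, and for equal ranks because $TS_y\cap TS_{y'}=T\emptyset$. Let $D=\bigcup_yD_y$, and let $a$ take the value $y$ on $D_y$. By (T2), $y\in D_y$, which is the unit law.

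\emph{Laxity.} For $w\in TD$ and $A\subseteq X$, (T1) and (T3) give
\begin{equation}\label{eq:supp}
\rho w\in TA\iff w\in T(a^{-1}A),\qquad \lambda w\in TA\iff w\in T(D\cap TA).
\end{equation}
Suppose $\rho w\in D_y$. Each $y'\in S_y$ is either $y$ or of rank $0$, so $a^{-1}S_y\subseteq TS_y$. Hence $\lambda w\in TS_y$.

Suppose also that $\lambda w\in TA$ with $A$ small for $y$. Then $w\in T(a^{-1}S_y\cap TA)$. An element $\tau$ of $a^{-1}S_y\cap TA$ cannot lie in $D_y$, so it lies in $D_{y'}$ with $y'$ of rank $0$. Then $\tau\in T(\{y'\}\cap A)$ and $\tau\notin T\emptyset$, which forces $a\tau=y'\in A$. Hence $w\in T(a^{-1}A)$ and $\rho w\in TA$, contradicting $\rho w\in D_y$. We conclude that $\lambda w\in D_y$. So $x=ad^\circ$ is a partial algebra.

\emph{All the $z_n$ are equivalent.} Put
\[ \sigma^\eps_{ni}=h(u^\eps_{nij})_j,\qquad \tau^\eps_n=h(\sigma^\eps_{ni})_i. \]
By (T2) and (T3), a support of $\sigma^\eps_{ni}$ contains $u^\eps_{nij}$ for infinitely many $j$. Likewise, a support of $\tau^\eps_n$ contains variables $u^\eps_{nij}$ for infinitely many $i$. Therefore $\sigma^\eps_{ni}\in D_{v_{ni}}$ and $\tau^\eps_n\in D_{z_{n+\eps}}$. Since $R$ is a subalgebra containing all pairs $(\tau,a\tau)$ with $\tau\in D$, we get
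\[ z_n\ \sim\ \tau^0_n\ \sim\ h(v_{ni})_i\ \sim\ \tau^1_n\ \sim\ z_{n+1}. \]

\emph{An invariant.} Let $X_k$ be the set of variables of level at most $k$. Call an element of $TX$ \emph{bounded} if it lies in some $TX_k$. If $y$ has level $n$, the variables in $S_y$ have level $n$ or $n-1$. Moreover, if $D_y$ meets $TX_k$ then $S_y$ meets $X_k$, because $D_y\cap T\emptyset=\emptyset$. Thus
\[ a^{-1}X_k\ \subseteq\ D\cap TX_k\ \subseteq\ a^{-1}X_{k+1}. \]
By \eqref{eq:supp}, $\lambda w$ is bounded iff $\rho w$ is, so boundedness is invariant under $\sim$. But $h(z_0)_n$ is bounded, whereas $h(z_n)_n$ is not, since $h$ has no finite support. So $\sim$ is not a congruence.

\underline{The last assertion.} A finitary $T$ satisfies (3). A polynomial $T$ with an infinite arity $I$ violates (3), as a surjection $I\to\N$ shows. In general, if $T$ is not finitary, some $w\in TI$ has no finite support. Its supports and the cofinite subsets of $I$ then lie in a common ultrafilter. In the absence of measurable cardinals this non-principal ultrafilter is not countably complete. So there is $\delta\colon I\to\N$ such that the ultrafilter contains no preimage of a finite set. By (T1), $T\delta(w)$ has no finite support.
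\end{proof}

The comparison of coequalisers with countable unions, and the role of measurable cardinals, are in the style of Trnkov\'a's work on set functors \cite{Tr}. The substance of the theorem is $(1)\Rightarrow(3)$.

\begin{remark}
Tautness cannot be omitted. Let $TX=X+X^{\N}+\{\bot\}$, where $\mu$ sends a sequence of terms to $\bot$ unless all of them are variables. The functor $T$ does not preserve the coequaliser of the reflexive graph on $\N$ with edges $n\to n+1$, since no zigzag joins a bounded sequence to an unbounded one. Yet for any partial algebra, the non-diagonal pairs in $R$ are the pairs $(\tau,a\tau)$, which form disjoint stars, and pairs with first entry $\bot$. So zigzags of length $6$ suffice, and all envelopes are standard.
\end{remark}

\subsection{Polynomial monads}

Theorem~\ref{thm:taut} leaves room for a weaker statement, in which only saturated partial algebras are considered and any total algebra may be used to represent them. For polynomial monads, this latter freedom is of no use.

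\begin{theorem}\label{thm:poly}
A polynomial monad on $\Set$ has the representation property iff every saturated partial algebra has a standard envelope.
\end{theorem}
\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. Conversely, let $x$ be saturated with $\sim$ not a congruence. Then there are an operation $p$, of arity $I$, and terms $s_i\sim t_i$ $(i\in I)$ with $p(s_i)_i\not\sim p(t_i)_i$. Choose $i_0\in I$.

Adjoin a variable $z$, and extend $d$ and $a$ by $z\mapsto z$. We obtain a reflexive subalgebra $R'$ of $T(X+\{z\})^2$. Let $\approx$ be the equivalence relation it generates. Being generated by reflexive subalgebras, both $\sim$ and $\approx$ are compatible with changing \emph{one} argument of an operation.

Let $s$ and $t$ result from $p(s_i)_i$ and $p(t_i)_i$ on replacing the argument at $i_0$ by $z$. The substitution $z\mapsto s_{i_0}$ carries $R'$ into $R$. So $s\approx t$ would imply $p(s_i)_i\sim p(t_i)_i$, after a further change of one argument. Hence $s\not\approx t$. Exchanging the two families if necessary, we may also assume $s\not\approx z$.

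Let $X'=X+\{z,y\}$, and let $\theta\colon TX'\to T(X+\{z\})$ be the substitution $y\mapsto s$. The \emph{weight} of a term is the number of its positions occupied by $z$ or $y$. As $s$ has weight $1$, both $\theta$ and $\approx$ preserve weight. Define $x'\colon TX'\pto X'$, with domain $D'$, by
\[ x'(\tau)=\begin{cases}
x(\tau)&\text{if }\tau\in D,\\
z&\text{if }\theta\tau\approx z,\\
y&\text{if }\theta\tau\approx s.
\end{cases} \]
The three cases are mutually exclusive, $x'$ preserves weight, and the unit law holds.

We claim that $x'$ is saturated. An element $w\in TD'$ consists of an operation $p'$ and a family $(\tau_j)$ in $D'$, and
\[ \lambda w=p'(\tau_j)_j,\qquad \rho w=p'(x'\tau_j)_j. \]
Both terms have weight $k$, the number of $j$ with $\tau_j\notin D$.
\begin{itemize}
\item If $k=0$, then $x'\lambda w=x'\rho w$ by the saturation of $x$.
\item If $k\ge2$, both sides are undefined.
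\item If $k=1$, let $j_0$ be the exceptional index. We pass from $\theta\lambda w$ to $\theta\rho w$ in two moves. First we change the single argument $\theta\tau_{j_0}$ to the equivalent term $\theta(x'\tau_{j_0})$. Then we replace all the other $\tau_j$ by $x\tau_j$, which is one step of $R'$. So $\theta\lambda w\approx\theta\rho w$, and $x'$ is either undefined on both terms or takes the same value on them.
\end{itemize}

Suppose that $x'=m^\circ\hat m$ for a homomorphism $\hat m\colon TX'\to A$. By Lemma~\ref{lem:eq}, $\hat m$ identifies the pairs in $R$, so $\hat m(s_i)=\hat m(t_i)$ for all $i$. Hence $\hat m(s)=\hat m(t)$, and $x'(t)=x'(s)=y$. This means $t\approx s$, a contradiction. So $x'$ is not embeddable.
\end{proof}

\begin{examples}\label{ex:poly}
\begin{enumerate}
\item \emph{Transfinite composition does not have the representation property.} Let $TX=\coprod_{\alpha<\omega_1}X^\alpha$ be the polynomial monad of countable well-ordered words. Take letters $l_n,c_n,r_n$ for $n\in\N$. Write $\{n,n+1\}=\{n',n''\}$ with $n'$ even and $n''$ odd. Besides the one-letter words, define only
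\[ l_{n'}c_n\mapsto l_{n''},\qquad c_nr_{n''}\mapsto r_{n'}. \]
If $w\in TD$ has length one, or all its entries are one-letter words, then $x\lambda w=x\rho w$ trivially. Otherwise both sides are undefined: $\lambda w$ has length at least three, while $\rho w$ has length at least two and contains an odd $l$ or an even $r$. So $x$ is saturated.

The word $l_{n'}c_nr_{n''}$ shows that $l_nr_n\sim l_{n+1}r_{n+1}$. However, boundedness of the indices in a word is invariant under $R$, so
\[ l_0r_0\,l_0r_0\,l_0r_0\cdots\ \not\sim\ l_0r_0\,l_1r_1\,l_2r_2\cdots. \]
Thus the envelope of $x$ is not standard, and Theorem~\ref{thm:poly} applies.

\item \emph{The free monad on a signature with arbitrary arities has the representation property.} Given a saturated $x$, define $\nu\colon TX\to TX$ recursively: $\nu\tau=a\tau$ if $\tau\in D$, and $\nu(f(\tau_i)_i)=f(\nu\tau_i)_i$ otherwise. By induction, $(\tau,\nu\tau)\in R$.

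Also $\nu\lambda w=\nu\rho w$, by induction on $w\in TD$. Indeed, if one of $\lambda w,\rho w$ lies in $D$, which is the case when $w$ is a variable, then both do, with the same value. Otherwise we apply the induction hypothesis to the immediate subterms of $w$. So $\sim$ is the kernel of $\nu$, and zigzags of length two suffice.
\end{enumerate}
\end{examples}

\begin{corollary}\label{cor:functor}
There are two cartesian monads on $\Set$ with isomorphic underlying functors, of which exactly one has the representation property.
\end{corollary}
\begin{proof}
Let $T_1$ be free on three unary operations $s,t,u$ and one $\N$-ary operation $f$. Let $T_2$ be its quotient by $us=ut$. In both cases the operations are well-founded $\N$-branching trees with edges labelled in a countably infinite monoid. So both monads are polynomial, with functor $X\mapsto\N\times X+2^{\N}\times X^{\N}$. By Examples~\ref{ex:poly}(2), $T_1$ has the representation property.

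For $T_2$, take variables $e_n,v_n$, and besides the variables define only $se_n\mapsto v_n$ and $te_n\mapsto v_{n+1}$. If $w\in T_2D$ is a variable, or all its entries are variables, then $x\lambda w=x\rho w$ trivially. Otherwise $\lambda w$ contains at least two operation symbols, and $\rho w$ is a compound term containing some $v_n$, so both sides are undefined. Thus $x$ is saturated.

Now $uv_n\sim use_n=ute_n\sim uv_{n+1}$, whereas $f(uv_0)_n\not\sim f(uv_n)_n$ by boundedness of the indices. We conclude by Theorem~\ref{thm:poly}.
\end{proof}

\begin{remark}
We do not give an intrinsic criterion for the representation property alone of an arbitrary single monad. By Corollary~\ref{cor:functor}, no such criterion can be a condition on the underlying functor, such as the preservation of a class of colimits. Preservation of reflexive coequalisers becomes necessary once we ask either for stability under adjoining unary operations (Theorem~\ref{thm:stable}) or, for taut monads, for the whole of the envelope theorem (Theorem~\ref{thm:taut}).
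\end{remark}

\appendix
\section{Background}

\subsection{Partial maps}\label{app:ptl}

A \textbf{dominion} is a class $\M$ of monos which contains the isomorphisms and is closed under composition, and whose members have pullbacks along all morphisms, again in $\M$. The \textbf{$\M$-image} of a morphism, if it exists, is the least $\M$-subobject through which it factors.

The morphisms of $\Ptl$ are the isomorphism classes of spans $(m,f)$ with $m\in\M$, composed by pullback and ordered by extension; see the appendix of \cite{HM}. We identify a morphism $f$ of $\B$ with the total map $(\id,f)$ and write $m^\circ=(m,\id)$. Then $(m,f)=fm^\circ$ and $m^\circ m=\id$.

We call $(\B,\M)$ \textbf{extensive} if $\B$ is extensive, and $\M$ contains the coproduct injections and is closed under finite sums. \textbf{Countably extensive} is defined in the same way, with countable sums. The following facts are standard.
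\begin{description}
\item[(P1)] For total $f$ and $g$, we have $m^\circ g=f$ iff $g=mf$. For any partial map $p$, we have $fm^\circ\le p$ iff $pm=f$.
\item[(P2)] For total $g$ and $n=g^*m$, we have $mm^\circ g=gnn^\circ$.
\item[(P3)] If $\B$ is regular, a regular epi $q$ is epi in $\Ptl$. Indeed, a subobject is the image of its pullback along $q$, and pullbacks of $q$ are epi.
\item[(P4)] If $(\B,\M)$ is extensive, finite coproducts in $\B$ are coproducts in $\Ptl$, and $0$ is a zero object there. Distinct injections $\kappa,\kappa'$ satisfy $\kappa^\circ\kappa'=0$.
\end{description}

\subsection{Taut and polynomial monads on sets}

For $h\in TI$ and a family $g=(\tau_i)_{i\in I}$ in $TX$, we write $h(\tau_i)_i=\mu(Tg(h))$.

A monad on $\Set$ is \textbf{taut} \cite{Ma} if $T$ preserves pullbacks along injections, and the naturality squares of $\eta$ and $\mu$ at injections are pullbacks. Cartesian monads are taut, and so are the power-set, filter and ultrafilter monads. For a taut monad we regard $X$, and $TA$ for $A\subseteq X$, as subsets of $TX$. We call $A$ a \textbf{support} of $\tau$ if $\tau\in TA$. The three pullback conditions give:
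\begin{description}
\item[(T1)] $Tg(w)\in TA$ iff $w\in T(g^{-1}A)$. In particular $TA\cap TA'=T(A\cap A')$.
\item[(T2)] A variable $y\in X$ lies in $TA$ iff $y\in A$.
\item[(T3)] $h(\tau_i)_i\in TA$ iff $h\in T\{i\mid\tau_i\in TA\}$.
\end{description}

A monad is \textbf{polynomial} if it is cartesian and $TX=\coprod_{p\in T1}X^{I_p}$ for some sets $I_p$. We call $p$ an \textbf{operation} and $I_p$ its \textbf{arity}, or set of \textbf{positions}. Since $\eta$ and $\mu$ are cartesian, a variable has exactly one position, and the positions of $p(\tau_i)_i$ are the disjoint union of those of the $\tau_i$.

\end{document}
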